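# The largest, smallest, and typical numbers of coalescent histories for matching gene trees and species trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *coalescent history* specifies the branch of a species tree on which each coalescence of a gene tree occurs. The number of histories is the number of terms in the standard formula for a gene tree probability. For matching trees with $n$ leaves, this number $H$ has been evaluated in special families, the fastest of which grows as $n^{n/2}e^{O(n)}$, but its extreme values and its behavior on random trees have remained undetermined. We write $\log H$ as an additive tree parameter whose toll depends on depth, and we use this representation to answer both questions. The largest value of $H$ is $[(c+o(1))\,n/\log n]^n$, with an explicit constant $c\approx0.143$. The smallest is $4^n\exp(-n^{3/5+o(1)})$. The mean has the same form as the maximum, with $c\approx0.092$ under the uniform model and $c\approx0.059$ under the Yule–Harding model. Typical values are much smaller than the mean, and neither model gives a lognormal law. Under the uniform model, $n^{-1}\log H-\frac12\log n$ converges in distribution to a shift of $\int_0^1\log\mathbf e(x)\,dx$, where $\mathbf e$ is a Brownian excursion. Under the Yule–Harding model, $H^{1/n}$ is asymptotic in probability to approximately $0.600\log n$, and $\log H$, centered and divided by $n/(2\log n)$, converges to the Quicksort distribution.

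- **Keywords:** additive tree parameters, coalescent histories, hook lengths, phylogenetics.
- **Mathematics subject classification:** 05A16 · 05C05 · 60C05 · 92D15
- **Running title:** Numbers of coalescent histories

## 1 Introduction

Under the multispecies coalescent, the probability of a gene tree topology given a species tree is a sum over the ways of placing the gene tree coalescences on the species tree branches (Degnan and Salter, 2005). These placements are the coalescent histories, and their number governs the cost of evaluating the sum. The basic case is that of a gene tree and species tree with the same labeled topology.

Rosenberg (2007) and Than et al. (2007) gave recursions that count the histories of any given pair of trees. Asymptotic information has been confined to particular shapes. Matching caterpillars give the Catalan numbers, and caterpillar-like families give asymptotically constant multiples of them (Rosenberg, 2007; Disanto and Rosenberg, 2016). Rosenberg (2007) examined the ratio of the largest to the smallest count among trees with $n$ leaves and found a lower bound of order $n^{3/2}$. Disanto and Rosenberg (2015) raised this bound to $[\sqrt{n-1}/(4\sqrt e)]^n$ by showing that the count for "lodgepole" trees grows with $n!!$. To our knowledge, this is the strongest previous result, and no asymptotic formula has been available for the maximum, the minimum, the mean, or the distribution.

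More is known about ancestral configurations, which underlie a second algorithm for gene tree probabilities (Wu, 2012). Disanto, Fuchs, Paningbatan, and Rosenberg (2022) took the logarithm of a product recursion for the number of root configurations. They obtained an additive tree parameter with a small toll, and they deduced lognormal laws under the uniform and Yule–Harding models from results of Wagner (2015).

Here we carry that idea to coalescent histories. The recursion for histories is a sum of products with an extra index, so the resulting toll depends on the depth of a node, and Wagner's theorems do not apply. We show that the toll is close to the logarithm of the depth divided by the subtree size. This estimate leads to the growth of the largest and smallest counts, to all positive moments under both models, and to the two limiting distributions.

## 2 Preliminaries

Section 2.1 fixes notation for trees. Sections 2.2 and 2.3 state the facts that we use about random trees and hook products, and Section 2.4 defines coalescent histories. Logarithms are natural, and $c$ and $C$ denote positive constants that can change from line to line.

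### 2.1 Trees, depths, and hook lengths

A *tree* $t$ is rooted and binary, with ordered children and with $|t|=n$ leaves. The word *node* always means an internal node, and $h(t)=n-1$ is the number of nodes. We write $t_L$ and $t_R$ for the two root subtrees and $t_v$ for the subtree rooted at $v$. The number of trees with $m$ nodes is the Catalan number $\mathrm{Cat}_m$. A *caterpillar* is a tree whose nodes form a path descending from the root.

The *depth* $d_v$ counts the nodes on the path from the root to $v$, so that the root has depth 1. The *hook length* of $v$ is $h_v=h(t_v)$, and the *hook product* is $\Pi(t)=\prod_v h_v$.

A *trunk* is a nonempty set $U$ of nodes that contains all ancestors of its members. Its *tips* are the members with no child in $U$. Deleting $U$ leaves $|U|+1$ *pendant trees*, some of which can be single leaves.

### 2.2 The uniform and Yule–Harding distributions

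The number of matching histories depends only on tree shape. We can therefore replace each model on labeled topologies by the corresponding model on ordered trees (Disanto et al., 2022, Section 3.1). A tree $t$ with $n$ leaves then has probability $1/\mathrm{Cat}_{n-1}$ under the uniform model and $1/\Pi(t)$ under the Yule–Harding model.

The following facts hold for the uniform model, with $m=n-1$.

**(U1)** If $v_1,\dots,v_m$ are the nodes in preorder, then $x\mapsto d_{v_{\lceil mx\rceil}}/\sqrt{8m}$ converges in distribution, in the uniform norm, to the standard Brownian excursion $\mathbf e$ (Aldous, 1993; Marckert and Mokkadem, 2003).

**(U2)** The mean number of nodes of depth $k$ is at most $Ck$ (Janson, 2006, Theorem 1.13). The mean of the largest depth is $O(\sqrt n)$ (Flajolet and Odlyzko, 1982).

**(U3)** In $L^2$, $n^{-1}\log\Pi$ converges to $\mu_U=\sum_{h\ge1}4^{-h}\mathrm{Cat}_h\log h\approx2.025$ (Fill, 1996; Fill and Kapur, 2004).

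**(U4)** The mean number of nodes with $h_v>s$ is at most $Cn/\sqrt s$. Indeed, contracting $t_v$ to a leaf shows that the mean number with $h_v=h$ is $(m-h+1)\mathrm{Cat}_h\mathrm{Cat}_{m-h}/\mathrm{Cat}_m\le Cm^{3/2}h^{-3/2}(m-h+1)^{-1/2}$.

A Yule–Harding tree $T_n$ can be grown from a single leaf $T_1$ by splitting a uniformly chosen leaf of $T_i$ to obtain $T_{i+1}$. The *level* of a leaf is the number of nodes above it. The first two facts below are standard properties of this process.

**(Y1)** The level $K_i$ of the leaf chosen in $T_i$ is distributed as $B_2+\dots+B_i$, where the $B_j$ are independent Bernoulli variables with means $2/j$. The new node has depth $K_i+1$.

**(Y2)** The subtrees of $T_n$ that grow from the leaves of $T_N$ are independent of $T_N$. Their sizes form a uniform composition of $n$ into $N$ positive parts. Given the sizes, they are independent Yule–Harding trees.

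**(Y3)** For $1\le h<n-1$, the mean number of nodes with hook length $h$ is $2n/[(h+1)(h+2)]$. Also, $\mathbb E[\log\Pi]\sim\mu_Yn$ and $\mathbb V[\log\Pi]=O(n)$, where $\mu_Y=\sum_{h\ge1}2\log h/[(h+1)(h+2)]\approx1.204$ (Fill, 1996).

**(Y4)** The path length $P=\sum_vd_v$ has mean $2n\log n+O(n)$. The variable $(P-\mathbb E[P])/n$ converges in distribution, with its second moment, to the Quicksort limit $Q$, whose variance is $7-2\pi^2/3$ (Régnier, 1989; Rösler, 1991).

### 2.3 Asymptotic growth and hook products

For positive sequences, we write $a_n\bowtie b_n$ if $(a_n/b_n)^{1/n}\to1$.

Among trees of a given size, $\Pi$ is smallest for the heap-shaped tree, whose nodes fill successive depths from left to right (Hammersley and Grimmett, 1974). In that tree, all subtrees rooted off a single path are completely balanced. It follows that

$$\min_{|t|=n}\log\Pi(t)=\alpha n+O(\log^2n),\qquad \alpha=\sum_{j\ge1}\frac{\log(2^j-1)}{2^j}\approx0.9458.\tag{1}$$

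For $\sigma>0$, let $A_n(\sigma)=\sum_{|t|=n}\Pi(t)^{-\sigma}$. Then $A_1=1$ and $A_n=(n-1)^{-\sigma}\sum_{i=1}^{n-1}A_iA_{n-i}$, so $-\log A_n$ is subadditive up to an error $\sigma\log n$. Because $\sum n^{-2}\log n<\infty$, the theorem of de Bruijn and Erdős (1952) on nearly subadditive sequences gives a constant $\rho_\sigma$ with

$$A_n(\sigma)\bowtie\rho_\sigma^{-n}.\tag{2}$$

Eq. (1) and the bound $A_n\le4^n$ show that $0<\rho_\sigma<\infty$. The Yule–Harding probabilities sum to 1, so $\rho_1=1$. The quantity $A_n(2)$ is the probability that two independent random binary search trees are equal, and $\rho_2\approx3.14086$ (Chern et al., 2014).

### 2.4 Coalescent histories

#### 2.4.1 Definition

Let $G$ be a gene tree and $S$ a species tree, with the same $n$ leaf labels. Identify each node of $S$ with the branch above it. A *coalescent history* maps nodes of $G$ to nodes of $S$, subject to two conditions. Every label below a node must lie below its image, and the image of a child must equal or descend from the image of its parent.

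For a node $v$ of $G$, let $\delta_v$ be the depth in $S$ of the most recent common ancestor of the labels below $v$. The image of $v$ is determined by its depth $x_v$. Histories thus correspond to integer vectors with

$$1\le x_v\le\delta_v,\qquad x_v\le x_w\ \text{ whenever $w$ is a child of $v$}.\tag{3}$$

In the matching case $G=S=t$, we have $\delta_v=d_v$, and we denote the number of histories by $H(t)$.

#### 2.4.2 Known results

A *$k$-labeling* of $t$ assigns a positive integer to each node, with the root label at most $k$ and the label of a child at most one more than that of its parent. Let $H_k(t)$ count the $k$-labelings, with $H_k=1$ for a single leaf. The substitution $j_v=d_v+1-x_v$ shows that $H=H_1$. Summing over the root label gives the recursion of Rosenberg (2007),

$$H_k(t)=\sum_{j=1}^kH_{j+1}(t_L)\,H_{j+1}(t_R).\tag{4}$$

For a caterpillar with $\ell$ nodes, its solution is the ballot number

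$$\mathrm{Cat}_{\ell,k}=\frac{k}{2\ell+k}\binom{2\ell+k}{\ell},\qquad \mathrm{Cat}_{\ell,1}=\mathrm{Cat}_\ell.\tag{5}$$

## 3 Coalescent histories and additive tree parameters

In Section 3.1, we put $\log H$ in additive form and bound its toll. In Section 3.2, we derive the estimates needed for the maximum and the moments.

### 3.1 A toll that depends on depth

For a tree with at least one node, divide the sum in Eq. (4) by its last term:

$$q_k(t)=\frac{H_k(t)}{H_{k+1}(t_L)\,H_{k+1}(t_R)}\ge1.$$

Then

$$\log H_k(t)=\log H_{k+1}(t_L)+\log H_{k+1}(t_R)+\log q_k(t).$$

This is the recursion of an additive parameter with toll $\log q_k$, except that the index increases at each step away from the root. Iteration gives

$$H_k(t)=\prod_vq_{d_v+k-1}(t_v).\tag{6}$$

**Lemma 1.** *If $t$ has $h\ge1$ nodes and $k\ge1$, then*

$$\frac kh\le q_k(t)\le\frac{k+2h-2}{h}.$$

*Proof.* We use induction on $h$ and, for fixed $t$, on $k$. The bounds hold for $k=1$ because $q_1=1$.

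For $k\ge2$, put $r_k(\tau)=H_{k-1}(\tau)/H_k(\tau)\in(0,1]$. This ratio is 1 if $\tau$ is a leaf, and by Eq. (4) it is $1-1/q_k(\tau)$ otherwise. Eq. (4) also gives

$$q_k(t)=1+q_{k-1}(t)\,R,\qquad R=r_{k+1}(t_L)\,r_{k+1}(t_R).\tag{7}$$

Let $t_L$ and $t_R$ have $a$ and $b$ nodes, with $a+b=h-1$. By induction,

$$r_{k+1}(t_L)\ge1-\frac a{k+1},\qquad\frac1{r_{k+1}(t_L)}\ge1+\frac a{k-1+a}.$$

Both inequalities also hold for $a=0$, and the same bounds apply to $t_R$ with $b$ in place of $a$. Hence

$$R\ge1-\frac{h-1}{k+1},\qquad\frac1R\ge1+\frac{a+b}{k-1+a+b}=\frac{k+2h-3}{k+h-2}.$$

Inserting these estimates and the bounds for $q_{k-1}(t)$ into Eq. (7), we find

$$q_k(t)\ge1+\frac{k-1}h-\frac{h-1}h=\frac kh,\qquad q_k(t)\le1+\frac{k+h-2}h=\frac{k+2h-2}h.\qquad\square$$

Define the *residual toll* $g_k(t)=\log[h(t)q_k(t)/k]$. Eq. (6) and Lemma 1 give an approximate hook length formula for histories.

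**Proposition 1.** *Every tree satisfies*

$$\prod_v\frac{d_v}{h_v}\le H(t)\le\prod_v\frac{d_v+2h_v-2}{h_v}.$$

*More precisely,*

$$\log H(t)=\sum_v\log d_v-\log\Pi(t)+\sum_vg_{d_v}(t_v),\qquad0\le g_{d_v}(t_v)\le\log\Big(1+\frac{2h_v}{d_v}\Big).\tag{8}$$

The residual toll is small at any node whose depth is large compared with its hook length. We also record the following consequence of Eq. (6) and Lemma 1:

$$H_k(t)\ge k^{h(t)}/\Pi(t).\tag{9}$$

### 3.2 Trees with many histories

Large depths increase $H$, but reaching them requires a long path of nodes with large hook lengths. The next two lemmas measure this tradeoff. Throughout, $n$ is large and $s=n/\log^2n$.

**Lemma 2.** *Let $|t|=n$. Suppose that the trunk $U=\{v:h_v>s\}$ has $b$ nodes and pendant trees $\tau_0,\dots,\tau_b$. Then*

$$H(t)\le(b+3s)^n\Big(\frac{\log^4n}{n}\Big)^b\prod_i\Pi(\tau_i)^{-1},\qquad\Pi(t)\ge s^b\prod_i\Pi(\tau_i).$$

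*Proof.* Apply the upper bound of Proposition 1. A node in $U$ contributes at most $2+n/s\le3\log^2n$. A node outside $U$ has depth at most $b+s$, so it contributes at most $(b+3s)/h_v$. There are fewer than $n-b$ such nodes, and $(b+3s)^{-b}\le(3s)^{-b}$. This proves the first bound. The second follows from the definition of $U$. $\square$

We will optimize over $b$ as follows. Suppose $\kappa\sim\lambda^{-1}\log n$ for a fixed $\lambda>0$, and set $y=(b+3s)\kappa/n$. Because $ye^{-y}\le1/e$ and $s\kappa=o(n)$, uniformly in $b\ge0$,

$$(b+3s)^ne^{-\kappa b}=\Big(\frac n\kappa\,ye^{-y}\Big)^ne^{3s\kappa}\le\Big(\frac{\lambda n}{e\log n}\Big)^ne^{o(n)}.\tag{10}$$

**Lemma 3.** *Fix $\lambda>0$ and let $\ell=\lfloor\lambda n/\log n\rfloor$. In a fixed caterpillar with $\ell$ nodes, replace a fixed deepest leaf by a tree $\tau$ with $n-\ell$ leaves. Uniformly in $\tau$, the resulting tree $t$ satisfies*

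$$H(t)\ge\Big(\frac{\lambda e^{-\lambda}n}{\log n}\Big)^n\frac{e^{o(n)}}{\Pi(\tau)},\qquad\Pi(t)\le e^{\lambda n}\,\Pi(\tau).$$

*Proof.* By Eqs. (6) and (9), $H(t)\ge H_{\ell+1}(\tau)\ge\ell^{\,n-1-\ell}/\Pi(\tau)$, and $\ell\log\ell=\lambda n+o(n)$. The $\ell$ caterpillar nodes contribute at most $n^\ell\le e^{\lambda n}$ to $\Pi(t)$. $\square$

The two lemmas determine a weighted sum that covers both probability models.

**Lemma 4.** *For fixed $r>0$ and $\beta\ge0$,*

$$\sum_{|t|=n}H(t)^r\,\Pi(t)^{-\beta}\bowtie\Big(\frac r{r+\beta}\cdot\frac n{e\log n}\Big)^{rn}\rho_{r+\beta}^{-n}.$$

*Proof.* Set $\lambda=r/(r+\beta)$. The trees of Lemma 3 contribute at least

$$\Big(\frac{\lambda n}{\log n}\Big)^{rn}e^{-(r+\beta)\lambda n+o(n)}A_{n-\ell}(r+\beta),$$

which has the stated growth by Eq. (2).

For the upper bound, fix $0<x<\rho_{r+\beta}$, so that $A=\sum_jA_j(r+\beta)x^j$ is finite. Group the trees by the number $b$ of Lemma 2. There are at most $4^b$ trunk shapes. The pendant trees have $n$ leaves in total, so the sum of $\prod_i\Pi(\tau_i)^{-(r+\beta)}$ over their choices is at most $A^{b+1}x^{-n}$. By Lemma 2, the group contributes at most

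$$Ax^{-n}\big[(b+3s)^ne^{-\kappa b}\big]^r,\qquad\text{where }e^{-r\kappa}=4A\Big(\frac{\log^4n}n\Big)^rs^{-\beta}.$$

Here $\kappa\sim\lambda^{-1}\log n$. Apply Eq. (10), sum over $b<n$, and let $x$ increase to $\rho_{r+\beta}$. $\square$

## 4 Extreme numbers of coalescent histories

Let $H_{\max}(n)$ and $H_{\min}(n)$ be the largest and smallest values of $H(t)$ over trees with $n$ leaves. We determine their growth and then compare the maximum with that for nonmatching trees.

### 4.1 Largest number of coalescent histories

**Proposition 2.** *With $\alpha$ as in Eq. (1),*

$$H_{\max}(n)\bowtie\Big(e^{-1-\alpha}\frac n{\log n}\Big)^n,\qquad e^{-1-\alpha}\approx0.1429.$$

*In any sequence of maximizing trees, all but $o(n)$ nodes have depth $(1+o(1))\,n/\log n$.*

*Proof.* For the lower bound, apply Lemma 3 with $\lambda=1$ and with $\tau$ heap-shaped.

For the upper bound, fix $\varepsilon>0$. By Eq. (1), every tree satisfies $\Pi(\tau)^{-1}\le C_\varepsilon e^{-(\alpha-\varepsilon)|\tau|}$. Lemma 2 then gives

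$$H(t)\le C_\varepsilon\,e^{-(\alpha-\varepsilon)n}(b+3s)^ne^{-\kappa b},\qquad\kappa=\log n-4\log\log n-\log C_\varepsilon.\tag{11}$$

Apply Eq. (10) with $\lambda=1$ and let $\varepsilon\to0$.

For maximizing trees, the same comparison forces $ye^{-y}\to1/e$ in Eq. (10). Hence $b\sim n/\log n$, and every depth is at most $b+s\sim n/\log n$. Suppose that along a subsequence, $\eta n$ nodes have depth at most $(1-\eta)n/\log n$, for a fixed $\eta>0$. All but $o(n)$ of them lie outside $U$ and satisfy $d_v+2h_v\le(1-\eta/2)(b+3s)$. The proof of Lemma 2 then improves Eq. (11) by a factor $(1-\eta/2)^{\eta n/2}$. For small $\varepsilon$, this contradicts the lower bound. $\square$

Thus $\log H_{\max}(n)\sim n\log n$, twice the value for the lodgepole family.

### 4.2 Smallest number of coalescent histories

A caterpillar has $4^nn^{-O(1)}$ histories, as does a tree formed from two caterpillars joined at the root. The minimum has the same exponential order, but it is smaller by a stretched exponential factor.

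**Proposition 3.** *There are constants $c,C>0$ such that, for large $n$,*

$$c\,n^{3/5}(\log n)^{-2/5}\le\log\frac{4^n}{H_{\min}(n)}\le n^{3/5}(\log n)^C.$$

*Proof.* The right inequality is proved in the Appendix. For the left inequality, let $u=2^D$ be the largest power of 2 not exceeding $\eta\,n^{3/5}(\log n)^{-2/5}$, where $\eta>0$ is a small constant. Take the completely balanced tree with $u$ leaves, and replace its leaves by caterpillars of nearly equal sizes, with $n$ leaves in total.

Each caterpillar has at least $n/(2u)$ nodes, and its root has depth $D+1$. Each of the remaining $u-1$ nodes has $d_v\le D\le h_v$, so $q_{d_v}(t_v)\le3$ by Lemma 1. Eq. (5) gives $\mathrm{Cat}_{\ell,k}\le k2^k4^\ell\ell^{-3/2}$. By Eq. (6),

$$H(t)\le4^n\Big[6u(D+1)\Big(\frac{2u}n\Big)^{3/2}\Big]^u.$$

For small $\eta$, the bracket is at most $1/2$. $\square$

Propositions 2 and 3 determine the growth of the ratio studied by Rosenberg (2007) and by Disanto and Rosenberg (2015):

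$$\frac{H_{\max}(n)}{H_{\min}(n)}\bowtie\Big(\frac{n}{4e^{1+\alpha}\log n}\Big)^n.\tag{12}$$

### 4.3 Comparison with nonmatching trees

Rosenberg and Degnan (2010) found that a nonmatching gene tree can have more histories than the matching one. The next result, combined with Proposition 2, shows that the largest counts in the two settings differ by a factor $(\log n)^ne^{O(n)}$.

**Proposition 4.** *The largest number of histories over all pairs $(G,S)$ with $n$ leaves lies between $n!\,e^{-\alpha n+o(n)}$ and $(n-1)!$.*

*Proof.* A subtree of $S$ with $j$ leaves contains the label sets of at most $j-1$ nodes of $G$. The number of $v$ with $\delta_v\ge k$ is therefore at most the number of nodes of $S$ of depth at least $k$, which is at most $n-k$. By Eq. (3), there are at most $\prod_v\delta_v\le(n-1)!$ histories.

For the lower bound, let $S$ be a caterpillar with leaves numbered from the root downward, and let $B=\lfloor\sqrt n\rfloor$. For $0\le i<\lfloor n/B\rfloor$, let $G$ contain a heap-shaped subtree $\tau_i$ on labels $iB+1,\dots,(i+1)B$. Every node of $\tau_i$ has $\delta_v\ge iB+1$. Set $x_v=1$ outside these subtrees.

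The real order-preserving maps from the nodes of $\tau_i$ to $(0,k]$ have volume $k^{B-1}/\Pi(\tau_i)$. Rounding coordinates upward shows that there are at least this many integer maps. The number of histories is thus at least $\prod_i(iB+1)^{B-1}/\Pi(\tau_i)$, which is $n!\,e^{-\alpha n+o(n)}$ by Eq. (1). $\square$

## 5 Coalescent histories under the uniform distribution

In a uniform tree, depths have order $\sqrt n$ and remain random on that scale. The first sum in Eq. (8) therefore controls the fluctuations of $\log H$.

### 5.1 Limiting distribution of the number of coalescent histories

**Proposition 5.** *Let $\xi=\int_0^1\log\mathbf e(x)\,dx$. Under the uniform model,*

$$\frac{\log H}n-\frac12\log n\ \xrightarrow{\ d\ }\ \xi+\frac32\log2-\mu_U.$$

*With $\gamma$ denoting Euler's constant,*

$$\mathbb E[\log H]=\frac12n\log n+\Big(\log2-\frac\gamma2-\mu_U\Big)n+o(n),\qquad\mathbb V[\log H]\sim\Big(\frac{5\pi^2}{24}-2\Big)n^2.$$

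*Proof.* We treat the three terms of Eq. (8). The term $\log\Pi$ is covered by (U3).

Let $R$ be the sum of the residual tolls. Nodes with $d_v>n^{1/4}$ and $h_v\le n^{1/8}$ contribute at most $2n^{7/8}$ in total. By (U2) and (U4), the mean number of other nodes is $O(n^{15/16})$, and each contributes at most $\log(2n)$. Thus $\mathbb E[R]=O(n^{15/16}\log n)$. Because $0\le R\le n\log(2n)$, we have $R/n\to0$ in $L^2$.

It remains to consider $X_n=m^{-1}\sum_v\log(d_v/\sqrt{8m})$. Let $Y_n=d_V/\sqrt{8m}$, where $V$ is a uniform node. By (U2), $\mathbb P[Y_n\le x]\le Cx^2$ and $\mathbb P[Y_n\ge x]\le C/x$. Hence $\mathbb E|\log Y_n|^3$ is bounded, and by Jensen's inequality so is $\mathbb E|X_n|^3$.

If the logarithm is truncated to the interval $[-M,M]$, then (U1) gives convergence of the truncated average to the corresponding integral. The truncation changes $X_n$ by $O(M^{-2})$ in $L^1$, uniformly in $n$. By Fatou's lemma, the same bound holds for $\xi$. Therefore $X_n\to\xi$ in distribution, with convergence of the first two moments. Finally, $m\log\sqrt{8m}=\frac12n\log n+\frac32n\log2+O(\log n)$.

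To compute the moments of $\xi$, let $U_1$ and $U_2$ be independent uniform points of $[0,1]$. By Aldous (1993), $(2\mathbf e(U_1),2\mathbf e(U_2))$ is distributed as $(L_0+L_1,L_0+L_2)$, where $(L_0,L_1,L_2)$ has density $Le^{-L^2/2}$ on $(0,\infty)^3$ and $L=L_0+L_1+L_2$. Equivalently, the pair is $(LZ_1,LZ_2)$. Here $L^2/2$ has a gamma distribution with shape 2, and $(Z_1,Z_2)$ is independent of $L$ and uniform on $\{z_1,z_2\le1\le z_1+z_2\}$. Direct integration gives

$$\mathbb E[\log L]=\frac{\log2+1-\gamma}2,\qquad\mathbb V[\log L]=\frac{\pi^2}{24}-\frac14,$$

$$\mathbb E[\log Z_1]=-\frac12,\qquad\mathbb E[\log Z_1\log Z_2]=\frac{\pi^2}6-\frac32.$$

Thus $\mathbb E[\xi]=-(\gamma+\log2)/2$, and $\mathbb V[\xi]=\mathrm{Cov}[\log(LZ_1),\log(LZ_2)]=5\pi^2/24-2$. $\square$

The limit is not normal. Indeed, $e^\xi\le\max\mathbf e$, so the upper tail of $\xi$ decays doubly exponentially.

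### 5.2 Mean and variance of the number of coalescent histories

**Proposition 6.** *Under the uniform model, for every $r>0$,*

$$\mathbb E[H^r]\bowtie\Big(\frac n{e\log n}\Big)^{rn}(4\rho_r)^{-n}.$$

*In particular,*

$$\mathbb E[H]\bowtie\Big(\frac n{4e\log n}\Big)^n,\qquad\mathbb V[H]\bowtie\Big(\frac n{2e\sqrt{\rho_2}\,\log n}\Big)^{2n}.$$

*Proof.* Take $\beta=0$ in Lemma 4, divide by $\mathrm{Cat}_{n-1}\bowtie4^n$, and recall that $\rho_1=1$. Because $\rho_2<4$, the ratio $\mathbb E[H]^2/\mathbb E[H^2]$ tends to 0. $\square$

## 6 Coalescent histories under the Yule–Harding distribution

Under the Yule–Harding model, most depths are close to $2\log n$, and $\sum_v\log d_v$ fluctuates on the scale $n/\log n$. The bound in Eq. (8) is too large to let us discard the residual tolls on this scale. We show instead that their sum is concentrated.

### 6.1 Limiting distribution of the number of coalescent histories

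We begin with sums that depend only on the levels of leaves. The martingale in the proof is a variant of the profile martingale of Jabbour-Hattab (2001).

**Lemma 5.** *If $|\psi|\le1$ and $N\ge2$, then the sum of $\psi(\mathrm{level}(x))$ over the leaves $x$ of $T_N$ has variance at most $CN^2/\log N$.*

*Proof.* We can assume that $N$ is large. With the variables of (Y1), put

$$\psi_i(k)=\mathbb E[\psi(k+B_{i+1}+\dots+B_N)],\qquad M_i=\frac1i\sum_{x\text{ leaf of }T_i}\psi_i(\mathrm{level}(x)).$$

Splitting a leaf of level $K_i$ gives

$$(i+1)M_{i+1}=\sum_{x\text{ leaf of }T_i}\psi_{i+1}(\mathrm{level}(x))+\Delta_i,\qquad\Delta_i=2\psi_{i+1}(K_i+1)-\psi_{i+1}(K_i).$$

Because $(i+1)\psi_i(k)=(i-1)\psi_{i+1}(k)+2\psi_{i+1}(k+1)$, the sequence $(M_i)$ is a martingale. Its first term is constant, so $\mathbb V[M_N]\le\sum_{i<N}\mathbb V[\Delta_i]/(i+1)^2$.

For $i<\sqrt N$, the sum $B_{i+2}+\dots+B_N$ has variance at least $c\log N$. As a sum of independent Bernoulli variables, it is unimodal, with largest point probability at most $C/\sqrt{\log N}$. Hence $|\psi_{i+1}(k+1)-\psi_{i+1}(k)|\le C/\sqrt{\log N}$ for all $k$. It follows that

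$$\mathbb V[\Delta_i]\le\frac{C\,\mathbb V[K_i]}{\log N}\le\frac{C\log(i+1)}{\log N}.$$

For $i\ge\sqrt N$, we use $\mathbb V[\Delta_i]\le9$. Summation gives $\mathbb V[M_N]\le C/\log N$, and the sum in the lemma is $NM_N$. $\square$

Next, we allow the summand to depend on the subtree below a node.

**Lemma 6.** *Suppose $|\varphi(d,\tau)|\le h(\tau)^{2/3}$ for all $d$ and $\tau$, and let $F=\sum_v\varphi(d_v,t_v)$ for $t=T_n$. Then $\mathbb E|F|\le Cn$ and $\mathbb V[F]\le Cn^2/\log n$, where $C$ does not depend on $\varphi$.*

*Proof.* Let $W(t)=\sum_vh_v^{2/3}$. By (Y3), $\mathbb E[W(T_n)]\le Cn$, which proves the first claim.

We also have $\mathbb E[W(T_n)^2]\le Cn^2$. To see this, group pairs of nodes by their most recent common ancestor $v$, whose two subtrees we call $t_{v,L}$ and $t_{v,R}$:

$$W(t)^2\le2\sum_vh_v^{2/3}\,W(t_v)+2\sum_vW(t_{v,L})\,W(t_{v,R}).$$

Condition on the subtree sizes at $v$. The first sum has mean at most $Cn\,\mathbb E[W(T_n)]$. The second has mean at most $C\,\mathbb E\sum_v|t_{v,L}||t_{v,R}|=C\binom n2$.

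Now let $n$ be large, and stop the growth process at $N=\lceil n^{1/4}\rceil$ leaves. Let $k_1,\dots,k_N$ be their levels, and let $\tau_1,\dots,\tau_N$ be the subtrees that later grow from them. Put $\Psi(k,\tau)=\sum_{v\in\tau}\varphi(k+d_v,\tau_v)$, with $d_v$ measured in $\tau$. The nodes of $T_N$ contribute at most $Nn^{2/3}$ to $|F|$, so

$$F=\sum_{i=1}^N\Psi(k_i,\tau_i)+O(n^{11/12}).\tag{13}$$

Let $\tau^*$ be a Yule–Harding tree whose number of leaves is geometric on $\{1,2,\dots\}$ with parameter $p=N/n$. By (Y2), the $\tau_i$ are distributed as independent copies of $\tau^*$ conditioned to have $n$ leaves in total. Write $\Sigma_j$ for a sum of $j$ independent geometric variables with parameter $p$. For $\lfloor N/2\rfloor\le j\le N$ and all $a\ge1$, standard binomial estimates give

$$\mathbb P[\Sigma_j=a]=p\,\mathbb P[\mathrm{Bin}(a-1,p)=j-1]\le\frac{Cp}{\sqrt N},\qquad\mathbb P[\Sigma_N=n]=p\,\mathbb P[\mathrm{Bin}(n,p)=N]\ge\frac{cp}{\sqrt N}.$$

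Any collection of at most $\lceil N/2\rceil$ of the $\tau_i$ therefore has density at most $C$ with respect to independent copies of $\tau^*$.

Set $\overline\Psi(k)=\mathbb E[\Psi(k,\tau^*)]$. The bound on $W$ gives $\mathbb E[\Psi(k,\tau^*)^2]\le C(n/N)^2$. Condition on $T_N$, split the indices into two halves, and apply the density bound to each half. We obtain

$$\mathbb E\Big[\Big(\sum_i\big(\Psi(k_i,\tau_i)-\overline\Psi(k_i)\big)\Big)^2\Big]\le\frac{Cn^2}N.$$

Finally, $|\overline\Psi|\le Cn/N$, so Lemma 5 gives $\mathbb V[\sum_i\overline\Psi(k_i)]\le Cn^2/\log N$. With Eq. (13), these two estimates prove the variance bound. $\square$

We can now compare $\log H$ with the path length.

**Proposition 7.** *Under the Yule–Harding model,*

$$\frac{\log H-\mathbb E[\log H]}{n/(2\log n)}\ \xrightarrow{\ d\ }\ Q,$$

*where $Q$ has the Quicksort distribution. Furthermore,*

$$\mathbb E[\log H]=n\log\log n+(\log2-\mu_Y)n+o(n),\qquad\mathbb V[\log H]\sim\Big(\frac74-\frac{\pi^2}6\Big)\frac{n^2}{\log^2n}.$$

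*Proof.* Let $D=2\log n$ and $\chi(d)=\log(d/D)-(d-D)/D$. Eq. (8) becomes

$$\log H=(n-1)(\log D-1)+\frac PD-\log\Pi+\sum_v\big[\chi(d_v)+g_{d_v}(t_v)\big].\tag{14}$$

Write the last sum as $F_1+F_2$, where $F_1$ contains the nodes with $|d_v-D|\le D^{2/3}$.

For a node in $F_1$, we have $|\chi(d_v)|\le D^{-2/3}$ and $g_{d_v}(t_v)\le\log(1+4h_v/D)\le C(h_v/D)^{2/3}$. Lemma 6 thus applies to a constant multiple of $D^{2/3}F_1$. It shows that $F_1$ has mean $O(nD^{-2/3})$ and standard deviation $O(nD^{-7/6})$.

Each term of $F_2$ is at most $C(D+d_v)$ in absolute value. By (Y1) and the Cauchy–Schwarz inequality, the node created at step $i$ contributes at most

$$CD\;\mathbb P\big[|K_i+1-D|>D^{2/3}\big]^{1/4}$$

to the $L^2$ norm of $F_2$. For $i\ge n/D^4$, we have $\mathbb E[K_i]=D+O(\log D)$, and Bernstein's inequality bounds the probability by $2\exp(-cD^{1/3})$. The earlier steps contribute $O(n/D^3)$ in total. Hence $\|F_2\|_2=O(n/D^3)$.

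By (Y3), $\log\Pi$ has standard deviation $O(\sqrt n)$. Eq. (14) now shows that $\log H-P/D$ has standard deviation $o(n/D)$, so the limit law and the variance follow from (Y4). Taking expectations in Eq. (14) gives the mean. $\square$

In particular, $H^{1/n}/\log n$ converges in probability to $2e^{-\mu_Y}\approx0.600$.

### 6.2 Mean and variance of the number of coalescent histories

**Proposition 8.** *Under the Yule–Harding model, for every $r>0$,*

$$\mathbb E[H^r]\bowtie\Big(\frac r{r+1}\cdot\frac n{e\log n}\Big)^{rn}\rho_{r+1}^{-n}.$$

*In particular,*

$$\mathbb E[H]\bowtie\Big(\frac n{2e\rho_2\log n}\Big)^n,\qquad\mathbb V[H]\bowtie\Big(\frac{2n}{3e\sqrt{\rho_3}\,\log n}\Big)^{2n}.$$

*Proof.* Take $\beta=1$ in Lemma 4. The Cauchy–Schwarz inequality gives $A_n(2)^2\le A_n(1)A_n(3)$, so $\rho_3\le\rho_2^2$. Hence $\mathbb E[H]^2/\mathbb E[H^2]\le(9/16)^ne^{o(n)}$, and the variance is asymptotic to the second moment. $\square$

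## 7 Discussion

We have determined the growth of the extreme values and moments of the number of matching coalescent histories, together with its limiting distribution under two models (Table 1). The results rest on the additive form of $\log H$ and the toll estimate of Lemma 1.

**Table 1.** Growth and distribution of the number of matching coalescent histories. Constants are rounded. The first two rows do not depend on the model.

| Quantity | Uniform model | Yule–Harding model | Propositions |
|---|---|---|---|
| Maximum of $H$ | $\bowtie(0.143\,n/\log n)^n$ | same | 2 |
| Minimum of $H$ | $4^n\exp(-n^{3/5+o(1)})$ | same | 3 |
| $\mathbb E[H]$ | $\bowtie(0.092\,n/\log n)^n$ | $\bowtie(0.059\,n/\log n)^n$ | 6, 8 |
| $\mathbb E[\log H]$ | $\frac12n\log n-1.621n+o(n)$ | $n\log\log n-0.510n+o(n)$ | 5, 7 |
| $\mathbb V[\log H]$ | $\sim0.056\,n^2$ | $\sim0.105\,n^2/\log^2n$ | 5, 7 |
| Limit of rescaled $\log H$ | $\int_0^1\log\mathbf e(x)\,dx$ | Quicksort | 5, 7 |

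Histories and ancestral configurations respond differently to tree balance. Root configurations grow at most exponentially, and they are more numerous under the Yule–Harding model than under the uniform model (Disanto et al., 2022). For histories, the order is reversed, both in the mean and for typical trees. Proposition 1 explains the difference: balance lowers hook lengths, but it also lowers depths. The maximal growth rate is attained by placing a balanced subtree below a path of about $n/\log n$ nodes. Rare trees with such long paths also account for the growth of the means, which greatly exceed the typical values.

These statements are asymptotic, and they should not be used as numerical approximations for small trees. For example, every tree has at least $4^{n-o(n)}$ histories, whereas $0.600\log n$ first exceeds 4 near $n=800$.

Some finer questions remain. We have not identified the exact maximizing or minimizing tree for each $n$. The two powers of $\log n$ in Proposition 3 do not match. For nonmatching pairs, Proposition 4 leaves a gap of $e^{\alpha n+o(n)}$ between the bounds.

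## Appendix. A lower bound for the number of coalescent histories of every tree

We prove the right inequality of Proposition 3. Write $J_k(\tau)=4^{-h(\tau)}H_k(\tau)$, which is nondecreasing in $k$. The main step is to show that $J_k(\tau)\ge1$ once $2^k$ is slightly larger than $h(\tau)^{3/2}$. Lemma 7 bounds the loss along a trunk. Lemma 8 shows that a sufficient gain from one small subtree offsets this loss, and Lemma 9 provides the gain.

**Lemma 7.** *If a trunk $U$ of $t$ has $u$ tips, then*

$$J_k(t)\ge\big(4|U|^{3/2}\big)^{-u}\prod_{\tau\text{ pendant}}J_k(\tau).$$

*Proof.* Partition $U$ into $u$ descending paths. On each path, give the top node label $k$ and keep all labels at least $k$. A path with $\ell$ nodes has $\mathrm{Cat}_\ell\ge4^\ell/(4\ell^{3/2})$ such labelings. Any combination of these labelings with $k$-labelings of the pendant trees is a $k$-labeling of $t$. $\square$

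**Lemma 8.** *Let $w$ be a positive integer. Suppose that $J_k(\tau)\ge1$ whenever $h(\tau)\le2w$, and that $J_k(\tau)\ge4N^{3/2}$ whenever $w\le h(\tau)\le2w$. Then $J_k(t)\ge1$ whenever $h(t)\le N$.*

*Proof.* Use induction on $h(t)$, assuming $h(t)>2w$. Starting at the root, move repeatedly into the larger subtree until reaching one with at most $2w$ nodes. That subtree has at least $w$ nodes. Apply Lemma 7 to the path above it, which has one tip. This subtree contributes at least $4N^{3/2}$, and every other pendant tree contributes at least 1 by induction. $\square$

By Eq. (9), a tree with $h\ge1$ nodes has $H_k\ge(k/h)^h$. Hence

$$J_k(\tau)\ge2^{h(\tau)}\quad\text{if }h(\tau)\le k/8.\tag{15}$$

Lemma 8 with $w=\lfloor k/16\rfloor$ then gives a constant $C_1$ such that, for $N\ge2$,

$$J_k(\tau)\ge1\quad\text{if }h(\tau)\le N\text{ and }k\ge C_1\log N.\tag{16}$$

We use this rough bound on small subtrees to obtain a nearly optimal gain.

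**Lemma 9.** *There is a constant $C_2$ such that, for large $k$, $J_k(\tau)\ge2^kk^{-C_2}$ whenever $k^4\le h(\tau)\le2k^4$.*

*Proof.* Let $k'=\lceil C_1\log(2k^4)\rceil$, which is less than $k/2$ for large $k$. By Eq. (16), every subtree of $\tau$ has $J_k\ge J_{k'}\ge1$.

Suppose first that $\tau$ has a node of depth $\ell=k^2$. Label the path from the root to this node using only labels greater than $k'$. By Eq. (5) and Stirling's formula, the number of ways to do so is

$$\mathrm{Cat}_{\ell,k-k'}\ge c\,4^\ell\,2^{k-k'}k^{-2}.$$

Each pendant tree can then receive any $k'$-labeling. Thus $J_k(\tau)\ge c\,2^{k-k'}k^{-2}$, which suffices because $2^{k'}=k^{O(1)}$.

Suppose instead that all depths are less than $k^2$. Let $w=\lfloor k/16\rfloor$ and $V=\{v:h_v>2w\}$. Because $k^4\le|V|+2w(|V|+1)$, we have $|V|\ge k^3$. The trunk $V$ therefore has at least $k$ tips.

Choose 16 of these tips, and let $U$ consist of them and their ancestors, so that $|U|\le16k^2$. Below each chosen tip is a pendant tree with between $w$ and $2w$ nodes. By Eq. (15), that tree has $J_k\ge2^w$. Lemma 7 gives

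$$J_k(\tau)\ge(256k^3)^{-16}\,2^{16w}\ge2^kk^{-C_2}$$

for a suitable $C_2$. $\square$

*Proof of the right inequality in Proposition 3.* Put

$$N=n^{2/5},\qquad k=\big\lceil\log_2\big(n^{3/5}(\log n)^{C_2+1}\big)\big\rceil.$$

For large $n$, we have $k\le\log n$, and hence $2^kk^{-C_2}\ge4N^{3/2}$. Eq. (16) and Lemma 9 verify the hypotheses of Lemma 8 with $w=k^4$. Thus $J_k(\tau)\ge1$ whenever $h(\tau)\le N$.

If $N<h(\tau)\le n$, then the trunk $\{v:h_v>N\}$ has at most $h(\tau)/N$ tips, and its pendant trees have at most $N$ nodes each. Lemma 7 gives

$$J_k(\tau)\ge(4n^{3/2})^{-h(\tau)/N}.$$

This bound also holds when $h(\tau)\le N$.

Finally, a tree $t$ with $n$ leaves has fewer than $2^k$ nodes of depth less than $k$. In Eq. (6), bound the factors of those nodes below by 1. Then

$$H(t)\ge\prod_{v:\,d_v=k}H_k(t_v)\ge4^{\,n-1-2^k}(4n^{3/2})^{-n/N}.$$

Both $2^k$ and $(n/N)\log n$ are at most $n^{3/5}(\log n)^{O(1)}$, which completes the proof. $\square$
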